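# A short proof of the limit theorem for the empirical Pareto–Lévy copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the functional central limit theorem of Bücher and Vetter for the empirical Pareto–Lévy copula. Taylor's formula controls the bias, Doob's inequality gives tightness, and the mean value theorem handles the unknown margins. No entropy bounds, Hadamard derivatives or changes of topology are needed. The theorem is false under its printed hypotheses, as we show by an example. Our argument proves it, with the same rate, topology and limit, under a Lipschitz condition that is weaker than the one in a recent correction of the underlying bias lemma. It also covers every case in which the printed statement is true.

## 1. Setting and results

### 1.1 The statement of Bücher and Vetter

Let $X$ be a Lévy process in $\mathbb R^2$ with any drift, any Gaussian part, and Lévy measure $\nu$ on $[0,\infty)^2$. We observe $\xi_j=X_{j\Delta}-X_{(j-1)\Delta}$ for $j\le n$. Throughout,
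$$\Delta=\Delta_n\to0,\qquad k=n\Delta\to\infty .$$
Vectors are compared coordinatewise, and $|\cdot|$ is the maximum norm. Put
$$U(x)=\nu\{y:y\ge x\},\qquad U^t(x)=t^{-1}P(X_t\ge x),\qquad \hat U(x)=k^{-1}\#\{j:\xi_j\ge x\}.$$
Subscripts denote margins, so that $U_1(x_1)=U(x_1,-\infty)$. For $\delta>0$ let
$$\mathbb H_\delta=[\delta,\infty]^2\cup([\delta,\infty]\times\{-\infty\})\cup(\{-\infty\}\times[\delta,\infty]).$$

We always assume that each $U_i$ is a bijection from $(0,\infty]$ to $[0,\infty)$, hence continuous. This follows from assumption (BV) below. Write $\tau(x)=(U_1(x_1),U_2(x_2))$, where a coordinate $-\infty$ is sent to $\infty$. The Lévy copula $C$ is defined by $U=C\circ\tau$. It is nondecreasing, and
$$|C(v)-C(w)|\le|v_1-w_1|+|v_2-w_2|,\tag{1}$$
because two quadrants differ only inside two strips whose masses are the terms on the right. In particular, its partial derivatives satisfy $0\le\dot C_i\le1$ where they exist. We set $\dot C_i=0$ on the axes.

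The estimator of $C$ on $[0,\infty)^2$ is
$$\hat C(v)=\hat U(q_1,q_2),\qquad q_i=\inf\{x>0:\hat U_i(x)\le v_i\}.$$
As in [1], $q_i=\infty$ if $v_i=0$, and a value $q_i=0$ is replaced by $-\infty$.

Let $W$ be the centred Gaussian process on $[0,\infty]^2\setminus\{(\infty,\infty)\}$ with covariance $C(v\wedge v')$. For a function $f$ on this set, write $f_1=f(\cdot,\infty)$, $f_2=f(\infty,\cdot)$ and
$$Lf(v)=f(v)-\dot C_1(v)f_1(v_1)-\dot C_2(v)f_2(v_2).$$

Assumption 4.1 of [1] is the following.

> **(BV)** The measure $\nu$ is infinite and has a positive density $s$ on the quadrant. For every $\delta>0$, $s$ and $\nabla s$ are bounded on $(\delta,\infty)^2$, and $s$ and its derivative along each axis are bounded on the part of that axis beyond $\delta$.

The main theorem of [1], Theorem 4.6, asserts that (BV) and $\sqrt k\,\Delta\to0$ imply the weak convergence
$$\alpha_n:=\sqrt k\,(\hat C-C)\rightsquigarrow G:=LW\tag{2}$$
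in the topology of uniform convergence on every square $[0,M]^2$, axes included.

In [1] this is written in the coordinates $u_i=1/v_i$. The Pareto–Lévy copula is $\Gamma(u)=C(v)$, and its estimator is $\hat\Gamma_n(u)=\hat C(v)$. With $\widetilde{\mathbb G}(u)=W(v)$ and $u_i^2\dot\Gamma_i(u)=-\dot C_i(v)$, statement (2) becomes
$$\sqrt k(\hat\Gamma_n-\Gamma)(u)\rightsquigarrow\widetilde{\mathbb G}(u)+u_1^2\dot\Gamma_1(u)\widetilde{\mathbb G}(u_1,-\infty)+u_2^2\dot\Gamma_2(u)\widetilde{\mathbb G}(-\infty,u_2)$$
in their space $\mathcal B_\infty((0,\infty]^2)$. Their intermediate Theorem 4.2, which also allows finite $\nu$, asserts that
$$\sqrt k\,(\hat U-U)\rightsquigarrow W\circ\tau\tag{3}$$
in the topology of uniform convergence on every $\mathbb H_\delta$.

### 1.2 Previous work

The only proof of (2) that I know is the one in [1]. It rests on their Lemma 4.3, which states that $U^t-U=O(t)$ uniformly on $\mathbb H_\delta$ and extends a univariate result of Figueroa-López and Houdré [2].

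Brück, Engelke and Volgushev [3] recently observed that this lemma was not proved as stated. They prove a corrected version in any dimension. In dimension two, their Assumption 4.1 requires the density to be continuous and bounded away from the origin, and its partial derivatives to be locally dominated by integrable functions. It also requires
$$\sup_{x>\delta}\int_0^\infty\big(|\partial_1s(x,y)|+|\partial_2s(y,x)|\big)\,dy<\infty\qquad\text{for all }\delta>0.\tag{4}$$

Univariate versions of (3) are proved in [4] through smoothed empirical processes. Analogues of (2) for ordinary copulas and for tail dependence functions are in [5, 6, 7].

### 1.3 What is new

The main contribution is the proof, in Section 2, of the following theorem.

**Theorem 1.** *Assume*

> **(S)** *For every $\delta>0$, $\nabla U$ exists and is Lipschitz on $(\delta,\infty)^2$, and $U_1',U_2'$ exist and are negative and Lipschitz on $(\delta,\infty)$.*

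*If $\sqrt k\,\Delta\to0$, then (2) and (3) hold. Condition (S) follows from (BV) and (4).*

Thus (4) is the only condition from [3] that needs to be added to (BV). The density may be unbounded near the axes, as it is in the Clayton model simulated in [1].

The next two results show that nothing true in the printed theorem is lost. Let $C_t$ be the rescaled survival copula of $X_t$, defined in (5) below, and put $b_n=\sqrt k\,(C_\Delta-C)$.

**Theorem 2.** *The following two conditions together imply (2).*

> **(D)** *Each $\dot C_i$ exists on $(0,\infty)^2$ and is continuous on $\{v\in[0,\infty)^2:v_i>0\}$.*
>
> **(B)** *$b_n\to0$ uniformly on every square $[0,M]^2$.*

*Conversely, suppose that (BV) holds, that the derivatives defining $G$ exist, and that (2) holds. Then (D) and (B) hold.*

**Proposition 3.** *There are a process satisfying (BV) and a sampling scheme with $\sqrt k\,\Delta\to0$ for which (2) and (3) both fail. The Lévy density can be taken smooth, with bounded gradient outside every neighbourhood of the origin, and with $U_i(x)=1/x$.*

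The proof compares with the earlier one as follows.

| Task | Proof in [1], with the correction in [3] | Here |
|---|---|---|
| Bias | Extension of the expansion in [2], with a smooth truncation of the density | One Chernoff bound and Taylor's formula |
| Tightness | A triangular-array theorem requiring VC, uniform entropy and Suslin measurability conditions | Symmetrization and Doob's inequality |
| Unknown margins | Hadamard differentiability of three composed maps in a weaker metric, then an approximation argument to recover the original metric | Counting and the mean value theorem, in the original metric |

Several ideas are borrowed. Conditioning on the number of large jumps is classical, see [2, 8]. Figueroa-López [8] also uses Lipschitz densities and the probability integral transform of the increments, in dimension one. The limit $C_t\to C$ is due to Kallsen and Tankov [9]. Iterating Doob's inequality goes back to Wichura [10] and Cairoli [11]. Condition (D) and the mean value argument near the axes follow Segers [5]. Everything we need from these sources is proved below.

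Besides textbook probability, we use two basic facts from [12, §§1.5–1.6].

* Processes with bounded paths on a compact metric space converge weakly in the supremum norm, to a continuous process, if their finite-dimensional laws converge and their moduli of continuity satisfy $\lim_{h\downarrow0}\limsup_nP(\omega_n(h)>\eta)=0$ for all $\eta>0$.
* For the topology of uniform convergence on each of an increasing sequence of sets, it suffices to prove weak convergence to a tight limit on each set.

Probabilities are outer probabilities where necessary.

## 2. The proof

### Step 0. Uniform margins

Each coordinate $X_t^{(i)}$ has an atomless law. Indeed, its Lévy measure is atomless, so its law is atomless given that a jump larger than $\varepsilon$ occurs by time $t$. That event has probability tending to one as $\varepsilon\downarrow0$.

Define $\tau_t$ like $\tau$, with $U_i^t$ in place of $U_i$. The coordinates of $\tau_t(X_t)$ are then uniform on $[0,1/t]$. Set
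$$C_t(v)=t^{-1}P(\tau_t(X_t)\le v),\qquad V_j=\tau_\Delta(\xi_j),\qquad F_n(v)=k^{-1}\#\{j:V_j\le v\}.\tag{5}$$

Almost surely, for all $x$, we have $X_t\ge x$ if and only if $\tau_t(X_t)\le\tau_t(x)$. The equivalence can fail only if a uniform variable equals $0$ or one of the countably many levels at which $U_i^t$ is flat. Hence $U^t=C_t\circ\tau_t$ and, almost surely, $\hat U=F_n\circ\tau_\Delta$. By (1), for $x\in(0,\infty]^2$,
$$\big|(C_t-C)(\tau_t(x))-(U^t-U)(x)\big|=\big|C(\tau(x))-C(\tau_t(x))\big|\le\sum_{i}\big|(U_i^t-U_i)(x_i)\big|.\tag{6}$$

### Step 1. The bias

**Lemma 4.** *Fix $\delta>0$ and let $\varepsilon=\delta/4$. There are random vectors $R_t$ with $|R_t|\le\varepsilon$ and $|ER_t|+E|R_t|^2=O(t)$ such that, as $t\downarrow0$,*
$$U^t(x)=E\,U(x-R_t)+O(t)\qquad\text{uniformly on }\mathbb H_\delta .$$

*Proof.* Obtain $Y$ from $X$ by removing the jumps of norm greater than $\varepsilon$. These jumps arrive at a finite rate $\lambda$, independently of $Y$. Since $Y$ is a Lévy process with bounded jumps, $|EY_t|+E|Y_t|^2=O(t)$. Hence $P(|Y_t|>\varepsilon)=O(t)$. The vector $R_t=Y_t1\{|Y_t|\le\varepsilon\}$ has the stated properties, because $|Y_t-R_t|\le|Y_t|^2/\varepsilon$.

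By the Lévy–Khintchine formula there are constants $a,b,K$ such that, for all $\theta\ge0$,
$$\log Ee^{\theta Y_t^{(i)}}=t\Big(a\theta+b\theta^2+\int_{|y|\le\varepsilon}(e^{\theta y_i}-1-\theta y_i)\,\nu(dy)\Big)\le Kte^{2\varepsilon\theta}.$$
Here we bounded the integrand by $\theta^2y_i^2e^{\varepsilon\theta}$. Choosing $e^{2\varepsilon\theta}=1/t$ gives $P(Y_t^{(i)}\ge4\varepsilon)\le e^Kt^2$.

Every $x\in\mathbb H_\delta$ has a coordinate that is at least $4\varepsilon$. So paths with no removed jump in $[0,t]$ contribute $O(t^2)$ to $P(X_t\ge x)$. Paths with two or more also contribute $O(t^2)$. Paths with exactly one contribute
$$te^{-\lambda t}\,E\,\nu\{y:|y|>\varepsilon,\ y\ge x-Y_t\}.$$
The random variable here equals $U(x-R_t)$ when $|Y_t|\le\varepsilon$, and both are always at most $\lambda$. This contribution is therefore $tE\,U(x-R_t)+O(t^2)$. ∎

Let $e_\delta(t)=\sup_{\mathbb H_\delta}|U^t-U|$. The $U_i$ are bounded and uniformly continuous on $[3\varepsilon,\infty)$, and $R_t\to0$ in probability. So Lemma 4 and (1) give $e_\delta(t)\to0$.

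Given $M$, choose $\delta$ with $U_i(\delta)>M$ for both $i$. For small $t$ we then have $U_i^t(\delta)>M$, so $\tau_t([\delta,\infty]^2)$ contains $[0,M]^2$. By (6),
$$\sup_{[0,M]^2}|C_t-C|\le3e_\delta(t)\to0.\tag{7}$$

### Step 2. The fluctuations

Let $W_n=\sqrt k\,(F_n-C_\Delta)$, which is centred. Let $T_M$ be the disjoint union of the three compact sets $[0,M]^2$, $[0,M]\times\{\infty\}$ and $\{\infty\}\times[0,M]$. Let $\omega_n(h)$ be the supremum of $|W_n(v)-W_n(v')|$ over points in the same piece at distance at most $h$.

**Lemma 5.** *For $0<h\le1$ we have $E\,\omega_n(h)^4\le K_M(h+1/k)$. Moreover $W_n\rightsquigarrow W$ in $\ell^\infty(T_M)$, with $W$ continuous.*

*Proof.* Cut $(0,M]$ into $\lceil M/h\rceil$ consecutive intervals of length $h$, the last possibly shorter. Each interval defines a vertical and a horizontal strip. Fix such a strip $A$. The number $N$ of the $V_j$ in $A$ is binomial with mean at most $kh$. For $v\in[0,\infty]^2$ put
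$$I_j(v)=1\{V_j\in A,\ V_j\le v\},\qquad Q(v)=\sum_j\sigma_jI_j(v),$$
where the $\sigma_j$ are independent random signs, and let
$$Z_A=\sup_v\Big|\sum_j\big(I_j(v)-EI_j(v)\big)\Big|.$$
With independent copies $I_j'$ of the $I_j$, Jensen's inequality and symmetry give
$$EZ_A^4\le E\sup_v\Big|\sum_j\sigma_j\big(I_j(v)-I_j'(v)\big)\Big|^4\le16\,E\sup_vQ(v)^4 .$$

Condition on the $V_j$, so that $v$ effectively ranges over a finite grid. For each $v_2$, the process $Q(\cdot,v_2)$ is a martingale in the filtration generated by the signs with $V_{j1}\le v_1$. Hence $\max_{v_2}|Q(\cdot,v_2)|$ is a submartingale. Also, $Q(\infty,\cdot)$ is a martingale in its own filtration. Two applications of Doob's inequality give
$$E_\sigma\max_vQ(v)^4\le(\tfrac43)^4E_\sigma\max_{v_2}Q(\infty,v_2)^4\le(\tfrac43)^8E_\sigma Q(\infty,\infty)^4\le3(\tfrac43)^8N^2 .$$
Therefore $EZ_A^4\le480\,(k^2h^2+kh)$.

Moving one coordinate within the interval defining $A$ changes $W_n$ by at most $2Z_A/\sqrt k$. Points at distance at most $h$ are joined by at most four such moves. Thus
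$$\omega_n(h)^4\le8^4k^{-2}\sum_AZ_A^4 .$$
Summing over the $2\lceil M/h\rceil$ strips proves the moment bound.

Finally, $W_n(v)$ is a sum of independent centred terms bounded by $k^{-1/2}$. By (7) and the uniformity of the margins,
$$\operatorname{Cov}(W_n(v),W_n(v'))=C_\Delta(v\wedge v')-\Delta\, C_\Delta(v)C_\Delta(v')\to C(v\wedge v').$$
Lindeberg's theorem gives convergence of the finite-dimensional laws. With the moment bound, this proves weak convergence. ∎

### Step 3. The unknown margins

Fix $M\ge2$ and choose $\delta$ as for (7). Take $n$ so large that $U_i^\Delta(\delta)>M$ for both $i$; in particular $1/\Delta>M$. We work on the event $\Omega_n$ that $F_{n,i}(M)>M-1$ for both $i$. Its probability tends to one by Lemma 5.

Call $v\in[0,M-1]^2$ and $w\in(0,M]^2$ *matched* if
$$F_{n,i}(w_i)=\lfloor kv_i\rfloor/k\qquad(i=1,2).$$
Every $v$ has a match, since almost surely $F_{n,i}$ vanishes near $0$ and rises in steps of $1/k$. For matched pairs,
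$$0\le\hat C(v)-F_n(w)\le2/k,\qquad \big|\sqrt k\,(v_i-w_i)-W_{n,i}(w_i)\big|\le k^{-1/2}.\tag{8}$$

The second bound holds because $W_{n,i}(w_i)=\sqrt k\,(F_{n,i}(w_i)-w_i)$.

For the first, note that $kF_n(w)$ counts the increments that are among the $\lfloor kv_i\rfloor$ largest in coordinate $i$, for both $i$. On $\Omega_n$, the next largest value $\xi_{ji}$ has $V_{ji}\le M<U_i^\Delta(\delta)$, so it is positive. If $v_i>0$, it therefore equals $q_i$. Thus $k\hat C(v)$ counts the same increments and at most one more for each coordinate. If some $v_i=0$, both counts vanish.

**Lemma 6.** *Under (D), uniformly over matched pairs,*
$$\alpha_n(v)=LW_n(v)+b_n(w)+o_P(1).$$

*Proof.* By (8) and the mean value theorem, there is a point $z\in(0,M]^2$ on the segment from $v$ to $w$ such that
$$\alpha_n(v)=W_n(w)+b_n(w)-\sum_i\dot C_i(z)\sqrt k\,(v_i-w_i)+O(k^{-1/2}).$$
Since $\sup_{T_M}|W_n|=O_P(1)$, (8) shows that $|v-w|=o_P(1)$ uniformly. Lemma 5 and (8) then allow us to replace $W_n(w)$ by $W_n(v)$ and $\sqrt k(v_i-w_i)$ by $W_{n,i}(v_i)$.

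It remains to show that $(\dot C_i(z)-\dot C_i(v))\,W_{n,i}(v_i)$ is uniformly $o_P(1)$. Fix $h\in(0,1]$. Where $v_i\ge h$, this follows from the uniform continuity of $\dot C_i$ on $\{v\in[0,M]^2:v_i\ge h/2\}$. Where $v_i<h$, the product is at most $\omega_n(h)$ in absolute value, because $0\le\dot C_i\le1$ and $W_{n,i}(0)=0$. Let $n\to\infty$ and then $h\downarrow0$. ∎

### Conclusion

**Proof of the first part of Theorem 2.** Every $v$ has a match, so Lemma 6 and (B) give $\alpha_n=LW_n+o_P(1)$ uniformly on $[0,M-1]^2$. The map $L$ is linear with norm at most $3$. Hence $\alpha_n\rightsquigarrow LW$ on this square, by Lemma 5. Since $M$ is arbitrary, (2) follows. ∎

**Proof of Theorem 1.** We check (B) and (D). Under (S), Taylor's formula gives
$$|U(x-r)-U(x)+r\cdot\nabla U(x)|\le K|r|^2\qquad(x\in[\delta,\infty)^2,\ |r|\le\varepsilon).\tag{9}$$
Take for $-r$ a step of length $h\in(0,\varepsilon]$ in coordinate $i$. Since $U$ is nonnegative and nonincreasing, we get
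$$|\partial_iU(x)|\le U(x)/h+Kh.\tag{10}$$
So $\nabla U$ is bounded on $[\delta,\infty)^2$. Putting $r=R_t$ in (9) and taking expectations gives $E\,U(x-R_t)=U(x)+O(t)$. The same argument applies to $U_1$ and $U_2$, and all terms vanish if a coordinate of $x$ is $+\infty$. By Lemma 4, $e_\delta(t)=O(t)$. Now (7) gives $b_n=O(\sqrt k\,\Delta)$ on every square, which proves (B).

The derivative $\dot C_1(\tau(x))=\partial_1U(x)/U_1'(x_1)$ is continuous on the open quadrant. Suppose $\tau(x)\to(v_1,0)$ with $v_1>0$. Then $x_1$ converges in $(0,\infty)$, $x_2\to\infty$ and $U(x)\to0$. By (10), $\dot C_1(\tau(x))\to0$. The same holds for $\dot C_2$. This proves (D), and hence (2).

For (3), Step 0 gives
$$\sqrt k\,(\hat U-U)=W_n\circ\tau_\Delta+\sqrt k\,(U^\Delta-U).\tag{11}$$
On $\mathbb H_\delta$, the last term is $O(\sqrt k\,\Delta)$ and $\tau_\Delta\to\tau$ uniformly. Apply Lemma 5 with $M>\max_iU_i(\delta)$.

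Finally, assume (BV) and (4), and let $f(x_1,x_2)=\int_{x_2}^\infty s(x_1,y)\,dy$. We have $f(x_1,0)<\infty$ for almost every $x_1$. By (4), $f$ is therefore finite and Lipschitz in $x_1>\delta$, uniformly in $x_2\ge0$. On $(\delta,\infty)^2$ it is also Lipschitz in $x_2$, because $s$ is bounded there. Now $\partial_1U=-f$ and $U_1'=-f(\cdot,0)<0$. Together with the symmetric statements, this gives (S). ∎

*Remark.* The theorem in [1] also states that the paths of $W$ are uniformly continuous on each $T_M$ for the standard deviation semimetric $\rho$. This holds for every tight centred Gaussian element of $\ell^\infty(T_M)$ [12, Example 1.5.10]. Here $\rho(v,v')^2=C(v)+C(v')-2C(v\wedge v')$. The shorter formula printed in [1] is valid for comparable points.

## 3. The printed hypotheses

Nothing in this section is used in Section 2.

### Proof of the converse in Theorem 2

**Condition (D).** For ordinary copulas, compare [13, Theorem 4]. The bounds (8) do not use (D). Since $|F_n(w)-F_n(w')|\le\sum_i|F_{n,i}(w_i)-F_{n,i}(w_i')|$, they give, on $\Omega_n$,
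$$|\hat C(v)-\hat C(v')|\le2|v-v'|+4/k\qquad(v,v'\in[0,M-1]^2).$$
The functional $J(f)=\lim_{h\downarrow0}\sup_{|v-v'|\le h}|f(v)-f(v')|$ is continuous for the supremum norm on this square, and $J(\alpha_n)\le4/\sqrt k$ on $\Omega_n$. So (2) forces $J(G)=0$ almost surely, that is, $G$ has continuous paths.

Let $v^m\to v$ with $v_1>0$. Pass to any subsequence along which $\dot C_i(v^m)-\dot C_i(v)$ has a limit $a_i$ for both $i$. Continuity of $W$ and $G$ gives
$$a_1W_1(v_1)+a_2W_2(v_2)=0\quad\text{almost surely}.$$
But $W_1(v_1)$, which has variance $v_1>0$, is not a multiple of $W_2(v_2)$. If $v_2=0$, the latter vanishes. If $v_2>0$, positivity of $s$ shows that their covariance satisfies $0\le C(v)<\min(v_1,v_2)\le\sqrt{v_1v_2}$. Hence $a_1=0$. By symmetry, (D) follows.

**Condition (B).** Suppose it fails. Since $b_n$ vanishes on the axes, along a subsequence there are deterministic points $w^n\in(0,\infty)^2$ with $w^n\to w\in[0,\infty)^2$ and $\inf_n|b_n(w^n)|>0$.

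Take $M>|w|+2$ and put $v^n=(F_{n,1}(w_1^n),F_{n,2}(w_2^n))$. Then $v^n\to w$ in probability, and $v^n$ and $w^n$ are matched with probability tending to one. Both $\alpha_n$ and $LW_n$ converge weakly to the continuous process $G$. Hence both $\alpha_n(v^n)$ and $LW_n(v^n)$ converge in law to $G(w)$.

By Lemma 6 they differ by the deterministic number $b_n(w^n)$, up to $o_P(1)$. These numbers must be bounded, by tightness. Every limit point must be zero, since no probability law on $\mathbb R$ is invariant under a nonzero shift. This is a contradiction. ∎

### Proof of Proposition 3

We add a thin ridge to a Clayton tail integral. The Brownian part smooths the ridge away, which creates a bias of larger order than $t$.

Choose smooth functions $\varphi,\psi:\mathbb R\to[0,1]$ with $\varphi(0)=1$, $\varphi=0$ outside $[-1,1]$, $\psi=0$ on $(-\infty,2]$ and $\psi=1$ on $[3,\infty)$. On the quadrant put
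$$g(x)=\psi(x_2)\,x_2^{-5}\,\varphi\big(x_2^3(x_1-1)\big),\qquad s(x)=\frac2{(x_1+x_2)^3}+c\,\partial_1\partial_2g(x).$$
The function $g$ is supported in $\{x_2\ge2,\ |x_1-1|\le x_2^{-3}\}$, and differentiation gives
$$|\partial_1^a\partial_2^bg(x)|\le K_{a,b}\,x_2^{3a-b-5}.$$
In particular $\partial_1\partial_2g=O(x_2^{-3})$, and its gradient is bounded. For small $c>0$, therefore, $s$ is a smooth positive Lévy density of infinite mass. Both $s$ and $\nabla s$ are bounded away from the origin, so (BV) holds. Integration gives
$$U(x)=\frac1{x_1+x_2}+c\,g(x),\qquad U_i(x_i)=\frac1{x_i}.$$

Let $X$ have this Lévy density and a standard Brownian part. Apply Lemma 4 with $\delta=1$ at the point $x^t=(1,\ell)$, where $\ell=t^{-2/11}$. By the Taylor argument in (9), the term $1/(x_1+x_2)$ has bias $O(t)$, and so do both margins. Thus
$$(U^t-U)(x^t)=c\,E\,g(x^t-R_t)-c\,\ell^{-5}+O(t).$$
The variable $Y_t^{(1)}$ has an independent $N(0,t)$ summand, so its density is at most $(2\pi t)^{-1/2}$. Also, $R_t=Y_t$ with probability $1-O(t)$. Hence
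$$0\le E\,g(x^t-R_t)\le(\ell-1)^{-5}P\big(|R_t^{(1)}|\le(\ell-1)^{-3}\big)=\ell^{-5}\,O(\ell^{-3}t^{-1/2}+t).$$
Since $\ell^{-3}t^{-1/2}=t^{1/22}\to0$, we obtain
$$(U^t-U)(x^t)\sim-c\,t^{10/11}.$$
This already contradicts Lemma 4.3 of [1]. By (6), also $(C_t-C)(\tau_t(x^t))\sim-c\,t^{10/11}$, and $\tau_t(x^t)\to(1,0)$.

Take $\Delta=n^{-11/32}$, so that $k=n^{21/32}$. Then
$$\sqrt k\,\Delta=n^{-1/64}\to0,\qquad\sqrt k\,\Delta^{10/11}=n^{1/64}\to\infty .$$
So (B) fails, and (2) fails by Theorem 2. By (11) and Lemma 5, $\sup_{\mathbb H_1}\sqrt k\,|\hat U-U|\to\infty$ in probability, so (3) fails as well. ∎
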